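\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Frac}{Frac}

\title{A short proof of $p$-adic rigidity for $\GSp_4$}
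\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Clare-Hunt's $p$-adic rigidity theorem for refined noncuspidal Saito--Kurokawa representations of $\GSp_4(\A_\Q)$. The argument follows a single Galois eigenvector through the family, and uses neither Arthur's classification nor the theory of generalised matrix algebras. It also removes two hypotheses from the theorem: the sign condition at Steinberg primes and the restriction on the slope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$p$-adic families and rigidity}
Deforming an automorphic representation whose Galois representation is reducible is a standard way of producing classes in Selmer groups. For $\GSp_4$ this has been done with holomorphic Saito--Kurokawa lifts \cite{SU06,BB22}. The method can also be run backwards: when the Selmer groups vanish, there should be no deformation. Bella\"iche \cite{Bel10} proved a rigidity theorem of this kind for $\mathrm{U}(2,1)$, and Clare-Hunt \cite{CH26} proved one for $\GSp_4$. We give a simpler proof of the latter, under fewer hypotheses.

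\subsection{Saito--Kurokawa points}
Let $\mu$ be the cuspidal representation of $\GL_2(\A_\Q)$ with trivial central character attached to a newform $f$ of weight $2k-2\geq 2$ and level prime to $p$. If $L(1/2,\mu)\neq0$, then $\mu$ has a noncuspidal Saito--Kurokawa lift $\pi$ in the discrete spectrum of $\GSp_4(\A_\Q)$ \cite{Sch05}. Its Galois representation is
\[
\epsilon^{-2}\oplus\epsilon^{-1}\oplus\rho_\mu ,
\]
where $\epsilon$ is the cyclotomic character. A refinement of $\pi_p$ orders the crystalline Frobenius eigenvalues. The refinements called $\psi_2$ and $\psi_3$ in \cite{CH26} are those that put the eigenvalue $p^2$ of $\epsilon^{-2}$ first.

We consider the same families as \cite{CH26}. They are subject to a bound \textup{(SK--P2)} on the monodromy away from $p$, and to the Kisin property, which interpolates the first crystalline period. The definitions are recalled in \S\ref{s:families}.

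\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $X(1)$ be an irreducible $p$-adic family for $\GSp_4$ with trivial central character, passing through a noncuspidal Saito--Kurokawa point $z_0$ with refinement $\psi_2$ or $\psi_3$. If $X(1)$ satisfies \textup{(SK--P2)} and the Kisin property at $z_0$, then $X(1)$ is a point.
\end{thm}

\begin{rem}
In \cite[Theorem~1.1]{CH26} this is proved under two more assumptions. The first, \textup{(St)}, is that no $\mu_\ell$ is the untwisted Steinberg representation. The second is that, for the refinement $\psi_3$, the slope of $f$ at $p$ is not $k-2$.
\end{rem}

\subsection{Method of proof}
We choose a Frobenius element with four distinct eigenvalues at $z_0$, and take an eigenvector $w$ in the generic representation of the family whose eigenvalue specialises to that of $\epsilon^{-2}$. There are two steps.
\begin{enumerate}[leftmargin=2em]
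\item Near $z_0$, the line through $w$ is Galois stable. Otherwise the module generated by $w$ has as a quotient a nonsplit extension of $\epsilon^{-2}$ by $\rho_\mu$ or $\epsilon^{-1}$, and this gives a nonzero class in a Selmer group that vanishes.
\item A stable line deforming $\epsilon^{-2}$ forces the family to be a point. Indeed, the slope of a crystalline character equals its Hodge--Tate weight. For our refinements this bounds the weights of all nearby classical points, so there are only finitely many of them.
\end{enumerate}

Step (1) is Ribet's method \cite{Rib76} in the form developed by Bella\"iche and Chenevier \cite{BC04,BC09} and used in \cite{Bel10,CH26}. The module in Lemma~\ref{lem:M} and the way its crystalline period is used are theirs (cf.\ \cite[Lem.~4.3.9, Prop.~8.2.14]{BC09}), but we construct the module directly. Playing a locally constant slope against the finiteness of automorphic representations of given weight and level, as in step (2), is the idea of \cite[Theorem~1]{Bel10}.

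The main simplification is that step (2) applies to a single Galois character, whatever the automorphic type of the nearby points and whatever the other constituents. In \cite{CH26} one shows instead that the generic pseudocharacter splits into three pieces, using reducibility ideals and self-duality. That splitting is then excluded by means of Arthur's classification, an irreducibility theorem for representations of general type, a study of the universal space of pseudocharacters, and a separate rigidity theorem for Saito--Kurokawa families. None of these is needed here.

The second simplification is at the bad primes. In \cite{BB22,CH26}, following \cite[\S8.2]{BC09}, ramification is controlled by the semicontinuity of monodromy in families, under \textup{(St)}. We use only the identity $ngn=\tr(ng)\,n$ for a matrix $n$ of rank at most one, and this makes \textup{(St)} unnecessary. As in \cite{CH26}, the vanishing of the Selmer groups comes from Kato's theorem and Kummer theory. No result proved in \cite{CH26} is used.

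\subsection{Structure of the paper}
In \S\ref{s:prelim} we list the standard results that we need, and in \S\ref{s:families} we recall the definitions. Step (2) is carried out in \S\ref{s:character}. In \S\ref{s:pseudo} we construct $w$ and the module that it generates. In \S\ref{s:complete} we carry out step (1) and deduce Theorem~\ref{thm:intro}.

\section{Preliminaries}\label{s:prelim}

\subsection{Local Galois representations}\label{ss:local}
Fix a prime $p$ and an isomorphism $\Qpbar\simeq\C$. We write $I_\ell$ for inertia at $\ell$ and $\Frob_\ell$ for a geometric Frobenius, and we give $\epsilon$ Hodge--Tate weight $-1$. A crystalline character of $G_{\Q_p}$ of weight $n$ has the form $\epsilon^{-n}\eta$ with $\eta$ unramified, and its crystalline Frobenius eigenvalue is $p^n\eta(\Frob_p)$.

For $\ell\neq p$, let $t_\ell:I_\ell\twoheadrightarrow\Z_p$ be the tame character. Every continuous homomorphism from $I_\ell$ to the additive group of a finite extension of $\Q_p$ is a multiple of $t_\ell$. By Grothendieck's monodromy theorem, for each continuous $p$-adic representation $r$ of $G_{\Q_\ell}$ there is a nilpotent $N_\ell(r)$ such that $r(\sigma)=\exp(t_\ell(\sigma)N_\ell(r))$ on an open subgroup of $I_\ell$. Applying this to a power of an arbitrary $\sigma\in I_\ell$, we see that the eigenvalues of $r(\sigma)$ are roots of unity, and that
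\begin{equation}\label{eq:rank}
\rank(r(\sigma)-1)=\rank N_\ell(r)\qquad\text{if $r(\sigma)$ is unipotent and $t_\ell(\sigma)\neq0$.}
\end{equation}

\subsection{Modular forms and Selmer groups}
Let $f$ and $\mu$ be as in the introduction, let $\rho_f$ be the cohomological Galois representation of $f$, and put $\rho_\mu=\rho_f(k-3)$. We use the following facts \cite{Del74,Rib77,Car86,Sch90}.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item\label{M1} $\rho_\mu$ is absolutely irreducible, with determinant $\epsilon^{-3}$.
\item\label{M2} $\rho_\mu$ is crystalline at $p$ with weights $3-k$ and $k$. Its crystalline Frobenius eigenvalues have complex absolute value $p^{3/2}$.
\item\label{M3} For $\ell\neq p$, the rank of $N_\ell(\rho_\mu)$ is $1$ if $\mu_\ell$ is special and $0$ otherwise. The eigenvalues of $\Frob_\ell$ on $\rho_\mu^{I_\ell}$ have complex absolute value $\ell^{3/2}$ if $\mu_\ell$ is unramified, and $\ell$ otherwise.
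\end{enumerate}

Let $E/\Q_p$ be a finite extension over which $\rho_\mu$ is defined. For an $E$-representation $V$ of $G_\Q$ that is crystalline at $p$, the group $H^1_f(\Q,V)$ classifies the extensions of $E$ by $V$ that are crystalline at $p$ and split on $I_\ell$ for all $\ell\neq p$. Kummer theory gives $H^1_f(\Q,E(1))=\Z^\times\otimes E=0$. Kato's theorem \cite[Thm.~14.2(2)]{Kat04} gives $H^1_f(\Q,\rho_f(k-1))=0$ whenever $L(1/2,\mu)\neq0$.

\begin{lemma}\label{lem:selmer}
Suppose that $L(1/2,\mu)\neq0$. Let $0\to W\to U\to\epsilon^{-2}\to0$ be an exact sequence of continuous $E$-representations of $G_\Q$, with $U$ crystalline at $p$. It splits if $W=\rho_\mu$, or if $W=\epsilon^{-1}$ and $U$ is unramified outside $p$.
\end{lemma}

\begin{proof}
In the second case $U(2)$ defines a class in $H^1_f(\Q,E(1))=0$. In the first case put $V=\rho_\mu(2)=\rho_f(k-1)$. By Kato's theorem it suffices to show that $H^1(\Q_\ell,V)=0$ for $\ell\neq p$ (cf.\ \cite[Lem.~4.1.3]{SU06}). We have $V^\vee(1)\simeq V$ by \ref{M1}, so local duality and the Euler characteristic formula give $\dim H^1(\Q_\ell,V)=2\dim H^0(\Q_\ell,V)$. This is zero by \ref{M3}.
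\end{proof}

\section{\texorpdfstring{$p$}{p}-adic families}\label{s:families}

Fix a level $K=\prod K_\ell\subset\GSp_4(\A_f)$ with $K_p=\GSp_4(\Z_p)$. Let $S$ consist of $p$ and the primes at which $K_\ell$ is not hyperspecial, and put $G=G_{\Q,S}$. Let $\mathcal H$ be the tensor product of the spherical Hecke algebras outside $S$ and the Atkin--Lehner algebra at $p$. The latter contains the invertible operators $U_{p,1}$ and $U_{p,2}$ attached to $[p,p;p]$ and $[p^2,p;p^2]$, where $[t_1,t_2;\nu]=\mathrm{diag}(t_1,t_2,\nu/t_2,\nu/t_1)$.

A subset $Z$ of a rigid space \emph{accumulates} at a point if that point has arbitrarily small affinoid neighbourhoods in which $Z$ is Zariski dense. A subscript $z$ denotes specialisation at $z$. The next definition is that of \cite[\S5]{CH26} for trivial central character, with the normalisations written out and the conditions that we do not use omitted.

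\begin{defn}\label{def:family}
A \emph{$p$-adic family} $X(1)$ consists of
\begin{itemize}[leftmargin=1.5em]
\item a reduced, separated, irreducible rigid space $X$ over $\Q_p$, and a subset $Z\subset X(\Qpbar)$ accumulating at each of its points;
\item an analytic map $\kappa$ from $X$ to the space of continuous characters of the diagonal torus of $\GSp_4(\Z_p)$;
\item a homomorphism $\psi:\mathcal H\to\cO(X)$ and a continuous four-dimensional pseudocharacter $T:G\to\cO(X)$.
\end{itemize}
The eigensystems $\psi_z$ for $z\in Z$ are required to be distinct. Each comes from a discrete automorphic representation $\Pi$ of $\GSp_4(\A_\Q)$ with trivial central character and $\Pi^K\neq0$, together with a \emph{refinement}, that is, an unramified character $\chi_1\otimes\chi_2\otimes\chi_0$ occurring in the normalised Jacquet module of $\Pi_p$. If $(a,b;0)$ is the dominant infinitesimal character of $\Pi_\infty$, the following must hold.
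\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item $T_z$ is the trace of the semisimple Galois representation $\rho_z$ attached to $\Pi$. It is crystalline at $p$, and its Hodge--Tate weights (nondecreasing integers) and Frobenius eigenvalues are
\begin{align*}
(\kappa_1(z),\dots,\kappa_4(z))&=\tfrac12\,(3-a-b,\ 3-a+b,\ 3+a-b,\ 3+a+b),\\
(\phi_1(z),\dots,\phi_4(z))&=p^{3/2}\bigl((\chi_1\chi_2\chi_0)(p),\ (\chi_1\chi_0)(p),\ (\chi_2\chi_0)(p),\ \chi_0(p)\bigr).
\end{align*}
\item $\kappa(z)$ is the character $[t_1,t_2;\nu]\mapsto t_1^{-a}t_2^{-b}\nu^{(3+a+b)/2}$.
\item $\psi_z(U_{p,1})=p^{-\kappa_1(z)}\phi_1(z)$ and $\psi_z(U_{p,2})=p^{-\kappa_1(z)-\kappa_2(z)}\phi_1(z)\phi_2(z)$.
\end{enumerate}
\end{defn}

\subsection{The analytic functions}
Put $u=1+2p$, an element of infinite order in $\Z_p^\times$.

\begin{lemma}\label{lem:functions}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
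\item For $1\le i\le4$ there are $F_i,\Delta_i\in\cO(X)^\times$ such that $\phi_i(z)=F_i(z)p^{\kappa_i(z)}$ and $\Delta_i(z)=u^{\kappa_i(z)}$ for all $z\in Z$.
\item For each constant $C$, only finitely many $z\in Z$ satisfy $\kappa_3(z)-\kappa_1(z)\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The central character is trivial, so $\phi_1\phi_4=\phi_2\phi_3=p^3$. We may therefore take $F_1=\psi(U_{p,1})$, $F_2=\psi(U_{p,2})/F_1$, $F_3=F_2^{-1}$ and $F_4=F_1^{-1}$. For $\Delta_1,\dots,\Delta_4$, evaluate $\kappa$ on $[u,u;u]$, $[u,1;u]$, $[1,u;u]$ and $[1,1;u]$.

(b) The integers $a=\kappa_3-\kappa_1$ and $b=\kappa_2-\kappa_1$ satisfy $0\leq b\leq a\leq C$. By Harish-Chandra's finiteness theorems \cite[\S5.5]{Wal88}, \cite[\S4.3]{BJ79}, there are only finitely many discrete automorphic representations of given level, central character and infinitesimal character. Each has finitely many refinements, and $z\mapsto\psi_z$ is injective.
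\end{proof}

\subsection{SK points}
A point $z_0\in Z$ is an \emph{SK point} if its automorphic representation $\pi$ is one of Schmidt's Saito--Kurokawa lifts \cite[Thm.~3.1]{Sch05} of some $\mu$ as above.\footnote{Quadratic twists of these are also allowed in \cite{CH26}, and are removed there by twisting the family. On the Galois side this twists $T$ by a quadratic character unramified at $p$ and multiplies the $F_i$ by a common sign, which preserves every property that we use.} Using \ref{M2}, we then have
\begin{equation}\label{eq:z0}
\rho_{z_0}\simeq\epsilon^{-2}\oplus\epsilon^{-1}\oplus\rho_\mu,\qquad
(\kappa_1(z_0),\dots,\kappa_4(z_0))=(3-k,1,2,k).
\end{equation}
Let $\mu_p$ be induced from $\chi\otimes\chi^{-1}$. The refinements $\psi_2$ and $\psi_3$ are the two characters $\chi^{\pm1}|\cdot|^{-1/2}\otimes\chi^{\mp1}|\cdot|^{-1/2}\otimes|\cdot|^{1/2}$. For either of them, Definition~\ref{def:family}(i) gives $\phi_1(z_0)=p^2$ and $\phi_4(z_0)=p$. The other two eigenvalues are those of $\rho_\mu$, so by \ref{M2}
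\begin{equation}\label{eq:first}
\phi_i(z_0)=p^2\iff i=1.
\end{equation}

If $\pi$ is noncuspidal, then $L(1/2,\mu)\neq0$, and at each prime $\ell$ the Langlands parameter of $\pi_\ell$ is the sum of that of $\mu_\ell$ and the characters $|\cdot|^{\pm1/2}$ \cite{Sch05}. Its monodromy operator $N_{\pi,\ell}$ thus has rank one when $\mu_\ell$ is special.

\subsection{Monodromy and the Kisin property}

\begin{defn}[{\cite[\S8]{CH26}}]
A family through a noncuspidal SK point satisfies \textup{(SK--P2)} if, for all $z\in Z$ and $\ell\in S\setminus\{p\}$, the operator $N_\ell(\rho_z)$ lies in the closure of the conjugacy class of $N_{\pi,\ell}$ when $\mu_\ell$ is special, and is zero otherwise.
\end{defn}

By \ref{M3}, this condition implies
\begin{equation}\label{eq:P2}
\rank N_\ell(\rho_z)\leq\rank N_\ell(\rho_\mu)\leq1\qquad(z\in Z,\ \ell\in S\setminus\{p\}).
\end{equation}

We write $\Frac$ for the total ring of fractions, since $X$ may have several branches at $z_0$. A finite module over the rigid local ring $\cO_{z_0}$ carries the topology induced by its quotients modulo the powers of the maximal ideal, which are finite-dimensional $\Q_p$-vector spaces \cite[\S1.5.5]{BC09}.

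\begin{defn}[{\cite{Bel10}, \cite[\S7.4]{CH26}}]\label{def:kisin}
A \emph{realisation} of $T$ at $z_0$ is a finite torsion-free $\cO_{z_0}$-module $M$ with a continuous action of $G$ whose trace on $M\otimes\Frac(\cO_{z_0})$ is $T$. For a representation $V$ of $G$ over the residue field of $z_0$, put
\[
D(V)=\Dcris\bigl(V(\kappa_1(z_0))\bigr)^{\varphi=F_1(z_0)}\simeq\Dcris(V)^{\varphi=\phi_1(z_0)}.
\]
The family has the \emph{Kisin property} at $z_0$ if, for the fibre $\overline M$ at $z_0$ of any realisation, $\dim D(\overline M^{\mathrm{ss}})\leq1$ implies $\dim D(\overline M)=1$.
\end{defn}

\section{Rigidity for families containing a character}\label{s:character}

For the rest of the paper, $X(1)$ is a family through an SK point $z_0$ with refinement $\psi_2$ or $\psi_3$. We first show that $\epsilon^{-2}$ cannot deform as a constituent of the family.

\begin{prop}\label{prop:character}
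Let $Y=\Sp B$ be an affinoid neighbourhood of $z_0$. Suppose that $\theta:G\to B$ is a function such that $\theta_{z_0}=\epsilon^{-2}$ and $\theta_z$ is a one-dimensional subrepresentation of $\rho_z$ for every $z\in Z\cap Y$. Then $X(1)$ is a point.
\end{prop}

\begin{proof}
Choose $\tau\in I_p$ with $\epsilon(\tau)=u$, and a Frobenius lift $\gamma\in G_{\Q_p}$ with $\epsilon(\gamma)=1$. For $z\in Z\cap Y$ the character $\theta_z$ is crystalline. Its weight is $\kappa_j(z)$ for some $j$, and its Frobenius eigenvalue $p^{\kappa_j(z)}\theta_z(\gamma)$ is $\phi_i(z)$ for some $i$. With $m=\kappa_j(z)-\kappa_i(z)$, the point $z$ therefore lies in the Zariski closed subset $Y_{i,j,m}\subset Y$ defined by
\begin{equation}\label{eq:three}
\theta(\tau)\Delta_j=1,\qquad \Delta_j=u^m\Delta_i,\qquad F_i=p^m\theta(\gamma).
\end{equation}
As $\theta_z(\gamma)$ is a $p$-adic unit, $m$ is the valuation of $F_i(z)$. This is bounded independently of $z$, because $F_i$ and $F_i^{-1}$ are bounded on the affinoid $Y$. So finitely many of the sets $Y_{i,j,m}$ cover $Z\cap Y$. After shrinking $Y$, we may assume that each of these contains $z_0$.

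Evaluating \eqref{eq:three} at $z_0$ gives $\kappa_j(z_0)=2$, $\kappa_i(z_0)=2-m$ and $F_i(z_0)=p^m$. Hence $\phi_i(z_0)=p^2$, and $i=1$ by \eqref{eq:first}. By \eqref{eq:z0} we then have $m=k-1$ and $j\geq3$. The middle equation of \eqref{eq:three} now shows that every $z\in Z\cap Y$ satisfies
\[
\kappa_3(z)-\kappa_1(z)\leq\kappa_j(z)-\kappa_1(z)=k-1 .
\]
So $Z\cap Y$ is finite, by Lemma~\ref{lem:functions}(b). Since $Z$ accumulates at $z_0$, this point is isolated in $X$. Since $X$ is irreducible, it is the only point.
\end{proof}

\section{Pseudocharacters and realisations}\label{s:pseudo}

\subsection{Semisimple representations}
By Taylor's theorem \cite[Thm.~1]{Tay91}, a pseudocharacter of a group with values in a field $F$ of characteristic zero is the trace of a semisimple representation over $\overline F$. We need two standard complements; for the second, cf.\ \cite[Lem.~A.1.5]{BLGGT14}.

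\begin{lemma}\label{lem:ss}
Let $r$ be a finite-dimensional semisimple representation of $G$ over $\overline F$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item For $x\in\overline F[G]$, we have $r(x)=0$ if and only if $\tr r(xg)=0$ for all $g\in G$.
\item Suppose that $\tr r$ takes values in $F$, and that some $r(g_0)$ has distinct eigenvalues, all in $F$. Then each irreducible summand of $r$ is defined over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of $\overline F[G]$ is a product of matrix algebras, and $\tr r$ is a sum of positive multiples of their traces. So the trace pairing on it is nondegenerate.

(b) Let $W$ be an irreducible summand, of dimension $d$. Let $w\in W$ be an eigenvector of $g_0$, and let $e\in F[G]$ be a polynomial in $g_0$ acting as the projector onto $\overline Fw$. Define linear forms $\xi_g$ on $W$ by $egv=\xi_g(v)w$. Their common kernel is a proper subrepresentation, hence zero, so $d$ of them form a basis of $W^\vee$. For $x\in F[G]$ we have $\xi_g(xw)=\tr r(egx)\in F$, so $\dim_F F[G]w\leq d$. As $F[G]w$ spans $W$, it is an $F$-form of $W$.
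\end{proof}

\subsection{The choice of a neighbourhood}\label{ss:nbhd}
Let $E$ be the residue field of $z_0$. By \eqref{eq:z0} and \ref{M1}, the characteristic polynomials of $\rho_\mu$ have coefficients in $E$, and that of complex conjugation is $t^2-1$. All elements of $G$ near complex conjugation thus have two distinct eigenvalues on $\rho_\mu$, both in $E$. By Chebotarev's theorem, one such element is $g_0=\Frob_q$ for a prime $q\notin S$ at which $\mu$ is unramified. By \ref{M3} its eigenvalues on $\rho_\mu$ differ from $q^2$ and $q$. So $\rho_{z_0}(g_0)$ has four distinct eigenvalues in $E$, and $\rho_\mu$ is defined over $E$ by Lemma~\ref{lem:ss}(b).

For each $\ell\in S\setminus\{p\}$, fix $\sigma_\ell\in I_\ell$ such that $t_\ell(\sigma_\ell)\neq0$ and $\rho_{z_0}(\sigma_\ell)$ is unipotent. For $x$ in the group algebra, let $P_x(t)$ be the monic quartic obtained from $T(x),\dots,T(x^4)$ by Newton's identities. It specialises to the characteristic polynomial of $\rho_z(x)$.

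We choose an affinoid neighbourhood $Y=\Sp B$ of $z_0$ such that:
\begin{enumerate}[label=(Y\arabic*),leftmargin=3em]
\item\label{Y1} $P_{g_0}(t)=\prod_{i=1}^4(t-\lambda_i)$, with $\lambda_i\in B$, $\lambda_1(z_0)=q^2$ and $\lambda_i-\lambda_j\in B^\times$ for $i\neq j$;
\item\label{Y2} $\rho_z(\sigma_\ell)$ is unipotent for all $z\in Z\cap Y$ and $\ell\in S\setminus\{p\}$;
\item\label{Y3} $Z\cap Y$ is Zariski dense in $Y$.
\end{enumerate}
Every small enough $Y$ satisfies \ref{Y1}, since $\cO_{z_0}$ is henselian. The same is true of \ref{Y2}. Indeed, the non-leading coefficients of $P_{\sigma_\ell-1}$ vanish at $z_0$, so nearby they have absolute value at most $|p|^8$. An eigenvalue $\zeta$ of $\rho_z(\sigma_\ell)$ is then a root of unity with $|\zeta-1|\leq|p|^2$, so $\zeta=1$. Finally, \ref{Y3} can be arranged because $Z$ accumulates at $z_0$.

\subsection{The image of the group algebra}
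Let $\m\subset B$ be the maximal ideal of $z_0$. As $B$ is reduced, $Q=\Frac(B)$ is a finite product of fields. Taylor's theorem and Lemma~\ref{lem:ss}(b), applied to each factor, give a semisimple representation $\rho:G\to\GL_4(Q)$ with trace $T$. Put $R=\rho(B[G])\subset M_4(Q)$. By Lemma~\ref{lem:ss}(a) and \ref{Y3}, for $x\in B[G]$ we have
\begin{equation}\label{eq:transfer}
\rho(x)=0\iff T(xg)=0\text{ for all }g\in G\iff\rho_z(x)=0\text{ for all }z\in Z\cap Y.
\end{equation}
Thus $R$ acts on each of these $\rho_z$, and an identity holds in $R$ if it holds in all of them.

\begin{lemma}\label{lem:R}
The algebra $R$ is finite over $B$, and $G$ acts continuously on every finite $R$-module. The simple $R/\m R$-modules are $\epsilon^{-2}$, $\epsilon^{-1}$ and $\rho_\mu$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_s\in G$ whose images span $QR$ over $Q$. By \eqref{eq:transfer}, the map $x\mapsto(T(xg_i))_i$ embeds $R$ in $B^s$, so $R$ is finite. An injection of finite modules over an affinoid algebra is a closed embedding \cite[\S3.7.3]{BGR84}. Hence $G\to R$ is continuous, because $T$ is.

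The action on $\rho_{z_0}$ gives a surjection $R\to E\times E\times M_2(E)$. If $x$ is in its kernel $J$, then $P_x\equiv t^4\bmod\m$, so $x^4\in\m R$ by the Cayley--Hamilton theorem. Thus $J/\m R$ is a nil ideal, and it annihilates every simple $R/\m R$-module.
\end{proof}

\subsection{A realisation}
Consider the element
\[
e=\prod_{i=2}^4\frac{\rho(g_0)-\lambda_i}{\lambda_1-\lambda_i}\in R .
\]
It is an idempotent of rank one, both on $Q^4$ and on each $\rho_z$. It acts as $1$ on $\epsilon^{-2}$, and as $0$ on $\epsilon^{-1}$ and $\rho_\mu$. Let $w$ be a generator of the free rank one $Q$-module $eQ^4$. Then
\begin{equation}\label{eq:exw}
ew=w,\qquad exw=T(ex)\,w\quad(x\in R).
\end{equation}

\begin{lemma}\label{lem:M}
There is a realisation of $T$ at $z_0$ whose fibre $\overline M$ is an $R/\m R$-module with $Rw/\m Rw$ as a direct summand, and in which $\epsilon^{-2}$ has multiplicity one.
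\end{lemma}

\begin{proof}
Since $\rho$ is semisimple, $Q^4=QRw\oplus V'$ for a subrepresentation $V'$. We have $eV'=0$, because $eQ^4\subset QRw$. Let $M'$ be the $R$-module generated by a finite set of $Q$-generators of $V'$, and put $M=Rw\oplus M'$. This is a finite $B$-submodule of $Q^4$ that spans $Q^4$.

As $\cO_{z_0}$ is flat over $B$, the module $M\otimes_B\cO_{z_0}$ embeds in $\Frac(\cO_{z_0})^4$ and spans it. The action of $G$ on each $M/\m^nM$ is continuous by Lemma~\ref{lem:R}. So $M\otimes_B\cO_{z_0}$ is a realisation, with fibre $\overline M=M/\m M$. By Lemma~\ref{lem:R}, the multiplicity of $\epsilon^{-2}$ in $\overline M$ is $\dim_Ee\overline M$. This is $1$, since $eM=Bw\simeq B$ by \eqref{eq:exw}.
\end{proof}

\section{Complete rigidity}\label{s:complete}

\begin{thm}\label{thm:main}
Let $X(1)$ be a $p$-adic family through a noncuspidal SK point $z_0$ with refinement $\psi_2$ or $\psi_3$. If $X(1)$ satisfies \textup{(SK--P2)} and the Kisin property at $z_0$, then $X(1)$ is a point.
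\end{thm}

We assume these hypotheses and keep the notation of \S\ref{s:pseudo}. The next two propositions verify the local conditions in Lemma~\ref{lem:selmer}.

\begin{prop}\label{prop:unram}
Let $0\to\epsilon^{-1}\to U\to\epsilon^{-2}\to0$ be an exact sequence of $R/\m R$-modules. Then $U$ is unramified outside $p$.
\end{prop}

\begin{proof}
Let $\ell\in S\setminus\{p\}$ and put $n=\sigma_\ell-1$. The group $I_\ell$ acts on $U$ through a continuous homomorphism $I_\ell\to E$, which is a multiple of $t_\ell$. So it suffices to prove that $nU=0$. By \ref{Y2}, \eqref{eq:rank} and \eqref{eq:P2},
\[
\rank\rho_z(n)\leq\rank\rho_\mu(n)\leq1\qquad(z\in Z\cap Y).
\]
If $\rho_\mu(n)=0$, then $n$ is zero in $R$ by \eqref{eq:transfer}, and we are done. Otherwise, Lemma~\ref{lem:ss}(a) gives $g\in G$ with $T_{z_0}(ng)\neq0$. The identity
\[
ngn=T(ng)\,n
\]
holds in each $\rho_z$, because $\rho_z(n)$ has rank at most one. So it holds in $R$, and hence on $U$. But $n$ maps $U$ into the stable line $\epsilon^{-1}$ and kills that line, so $ngnU=0$. Therefore $nU=0$.
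\end{proof}

\begin{prop}\label{prop:cris}
Let $U$ be a quotient of $\overline M$ that is an extension of $\epsilon^{-2}$ by $W\in\{\epsilon^{-1},\rho_\mu\}$. Then $U$ is crystalline at $p$.
\end{prop}

\begin{proof}
The functor $D=\Dcris(-)^{\varphi=p^2}$ of Definition~\ref{def:kisin} is left exact. It is one-dimensional on $\epsilon^{-2}$, and by \ref{M2} it vanishes on $\epsilon^{-1}$ and $\rho_\mu$. Lemmas~\ref{lem:R} and~\ref{lem:M} thus give $\dim D(\overline M^{\mathrm{ss}})=1$, and the Kisin property gives $D(\overline M)\neq0$.

The kernel of $\overline M\to U$ has only $\epsilon^{-1}$ and $\rho_\mu$ as constituents, so $D(\overline M)$ injects into $D(U)$. As $D(W)=0$, it follows that $\Dcris(U)$ is strictly larger than $\Dcris(W)$. Since $W$ is crystalline of codimension one in $U$, the representation $U$ is crystalline.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
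Let $V=Rw/\m Rw$. It is generated by the image of $w=ew$, so its only simple quotient is $\epsilon^{-2}$. We claim that $V$ is one-dimensional.

If not, let $V_1\neq0$ be a maximal submodule of $V$, and let $V_2$ be a maximal submodule of $V_1$. Then $U=V/V_2$ is an extension of $\epsilon^{-2}$ by the simple module $W=V_1/V_2$, which is $\epsilon^{-1}$ or $\rho_\mu$ by Lemmas~\ref{lem:R} and~\ref{lem:M}. The extension is not split, because $W$ is not a quotient of $V$. On the other hand, $U$ is a quotient of $\overline M$, so it is crystalline at $p$ by Proposition~\ref{prop:cris}. If $W=\epsilon^{-1}$, it is also unramified outside $p$ by Proposition~\ref{prop:unram}. This contradicts Lemma~\ref{lem:selmer} and proves the claim.

Thus $Rw=Bw+\m Rw$. By Nakayama's lemma there is $h\in1+\m$ with $hRw\subset Bw$. Put $\theta(g)=T(eg)\in B$. For $g\in G$, the vector $hgw\in Bw$ is fixed by $e$, so it equals $h\theta(g)w$ by \eqref{eq:exw}. Hence
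\[
h\,(\rho(g)-\theta(g))\,e=0\quad\text{in }R .
\]
At each $z\in Z\cap Y$ with $h(z)\neq0$, the group $G$ therefore acts through $\theta_z$ on the line cut out by $e$ in $\rho_z$. At $z_0$ this line is $\epsilon^{-2}$. Proposition~\ref{prop:character}, applied to an affinoid neighbourhood of $z_0$ on which $h$ is invertible, shows that $X(1)$ is a point.
\end{proof}

\begin{rem}
Noncuspidality and \textup{(SK--P2)} were used only to obtain $L(1/2,\mu)\neq0$ and \eqref{eq:P2}. The theorem therefore also holds at a cuspidal SK point with $L(1/2,\mu)\neq0$, for families satisfying \eqref{eq:P2} and the Kisin property. This is the variant indicated in the closing remarks of \cite{CH26}, again without the conditions on signs and slope.
\end{rem}

\end{document}
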